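\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{hyperref}

\begin{document}

\def\av#1{\langle #1 \rangle}
\def\l{\lambda}
\def\E{\mathsf{E}}
\def\eps{\epsilon}

\title{The Reach of Local Strategies for Designer Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study which networks can be grown by a {\em local} strategy, in which new nodes find their neighbors by a few random probes and steps along links, and nothing is ever rewired. For degree distributions with a regular tail, including all power laws with exponent $\l>2$, we obtain a necessary and sufficient condition. In the absence of gaps, it is that the mean degree be at least twice the minimum degree. We then address the design of clustering, left open by Rozenfeld and ben-Avraham [{\it Phys. Rev. E} {\bf70}, 056107 (2004)]. Given a scale-free distribution in which all degrees occur, any algebraically decaying clustering spectrum that is strictly realizable by connected graphs, however constructed, can be grown locally, and exactly at every degree. The same is true of any finite list of bounded neighborhood statistics. Targets on the boundary of the realizable region can fail. All limits are proved to hold with probability one.
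\end{abstract}

\maketitle

Networks of routers, proteins, citations and acquaintances are commonly compared through a few statistics~\cite{albert02}. The best known is the distribution of the degree $k$, which often has a scale-free tail,
\begin{equation}
P(k)\asymp k^{-\l},
\end{equation}
where $\asymp$ means equality up to bounded factors for large $k$. Another is the clustering index of a node, the fraction of pairs of its neighbors that are linked~\cite{watts98}. Its average over nodes of degree $k\geq2$ is the clustering spectrum $C(k)$. Finer statistics include degree correlations and the frequencies of small subgraphs. Since real nets are built by newcomers who see very little of the whole, one would like to know how much this ignorance restricts the outcome.

Krapivsky and Redner (KR) showed that a single redirection step produces a power law~\cite{KR}. Rozenfeld and ben-Avraham (RbA) let the number of links of a newcomer be random, and inverted the resulting rate equations to fit a target $P(k)$~\cite{RbA}. Their inversion need not return nonnegative probabilities, and they left open how to design clustering and other attributes. Later authors obtained very general $P(k)$ by tuning the attachment kernel. Ghoshal and Newman did so for nets of fixed size, using random walks that are run until they mix~\cite{ghoshal}. Zadorozhnyi and Yudin~\cite{yudin} and Trolliet, Giroire and P\'erennes~\cite{trolliet} did so for growing nets, with a global kernel. Growth by triangle closure allows one to tune the amount of clustering, but typically with $C(k)\asymp1/k$~\cite{holme,vazquez}. Algorithms aimed at a prescribed spectrum~\cite{serrano}, or built on cliques and other communities~\cite{cliques}, wire the whole net at once.

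Here we give a local strategy that solves these design problems exactly, together with bounds that apply to {\em every} local strategy. There are four results. Statement (A) below identifies the degree distributions that can be grown. Statement (B) is an explicit recipe for $P(k)$ and $C(k)$ together. Statements (C) and (D) show that, away from the boundary of what is possible at all, a local rule can match the clustering spectrum, or any finite list of bounded neighborhood statistics, of any global construction.

We first fix the terms. Nets are finite, simple and connected. A sequence of nets with $N\to\infty$ nodes {\em has distribution} $P$ if the fraction of nodes of degree $k$ tends to $P(k)$ for every $k\geq1$, and the mean degree tends to $\av{k}=\sum kP(k)$. If $\av{k}<\infty$, nodes of very large degree carry few of the links, so that

\smallskip\noindent
(S) {\it a set of $o(N)$ nodes has total degree $o(N)$, and only $o(N)$ nodes lie within any fixed distance of it.}
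\smallskip

\noindent
Likewise, a small enough fraction of the nodes has an arbitrarily small neighborhood. We call a nonnegative sequence $x_k$ {\em regular} if it has finite support, or if it is eventually positive with
\begin{equation}
\label{regular}
\sum_{j>k}x_j=O(kx_k),\qquad\sum_k k^{1+\eps}x_k<\infty
\end{equation}
for some $\eps>0$. Power laws with $\l>2$, geometric laws and Poisson laws are regular.

A growth rule starts from a finite seed and adds one node at each time $t$. The newcomer makes {\em moves} of two kinds: a {\em probe}, which is a jump to a uniformly random node (possibly itself), or a step along a link from a node it has visited. It may read and rewrite a label on each visited node, and it links to one or more of them. No other links are added or removed. The rule is {\em local} if, for some constant $c$ and all large $t$, the total number of moves is at most $c$ times the number of links. For $\av{k}<\infty$ this means a bounded average cost per node. All asymptotic statements about growing nets are meant with probability one. We often use the strong law for martingales: a sum of $t$ bounded terms differs by $o(t)$ from the sum of their expectations given the past.

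In the KR model the newcomer probes a node, and links either to it or to its ancestor. A node is reached in the second way in proportion to its number of incoming links. We keep this step, but allow the newcomer to reject what it finds and try again. We also let some newcomers form small groups.

Our net consists of a {\em backbone} and of {\em cells}, each attached to the backbone by a single link from its first member, the {\em founder}. A cell grows along a {\em line}, that is, a sequence of connected graphs $H_1,H_2,\dots$ in which $H_1$ is the founder and $H_{s+1}$ is obtained by linking one new node to $H_s$. There are finitely many lines. Each is finite, except possibly for the {\em clique line}, in which $H_s$ is the complete graph on $s$ nodes.

The designer chooses the number $Q(k)$ of backbone nodes of degree $k$, and for each line the number $y_s>0$ of cells of size $s$, both per node of the net. We require $Q\not\equiv0$ to be regular, and also $y$ for the clique line. With sums over $s$ running over all lines, we impose $\sum Q(k)+\sum sy_s=1$ and put
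\begin{equation}
g=\sum_s y_s,\qquad a=\frac12\Big[\sum_k kQ(k)-g\Big].
\end{equation}
If $Q(k)>0$, let $b(k)$ be the least integer such that $Q$ is positive on all of $b(k),\dots,k$. The only further requirement is
\begin{equation}
\label{balance}
a\geq\sum_k b(k)Q(k).
\end{equation}
When $Q(k)>0$ for all $k\geq1$, this reads $\sum(k-2)Q(k)\geq g$.

The parameters of the rule are now explicit. If $Q$ has finite support, let $M$ be its largest degree. Otherwise take $M$ so large that $Q(k)>0$ for $k\geq M$ and $\sum\min(k,M)Q(k)>a$. Define
\begin{equation}
\label{pm}
p_m=\sum_kQ(k)\big[(1-\theta)\delta_{m,b(k)}+\theta\,\delta_{m,\min(k,M)}\big],
\end{equation}
with $\theta\in[0,1)$ fixed by $\sum mp_m=a$, as Eq.~(\ref{balance}) permits. Further, let
\begin{equation}
\label{flux}
J_k=\sum_{j\leq k}[p_j-Q(j)],\qquad F_s=\sum_{j>s}y_j,
\end{equation}
with a separate $F_s$ for each line. Equation~(\ref{pm}) assigns to each final degree a birth degree that is no larger, and $J_k$ is the weight of the pairs with birth degree $\leq k<$ final degree. Hence $J_k\geq0$ and $\sum J_k=a+g$. No pair straddles a gap of $Q$, so $J_k=0$ whenever $Q(k)=0$. For $Q(k)>0$ we put $A_k=J_k/Q(k)$, which is the usual inverted kernel~\cite{ghoshal,yudin,trolliet}. By regularity there is a constant $L$ with $A_k\leq L(k-M)$ for $k>M$, and with $F_s/y_s\leq Ls$ on the clique line.

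Each newcomer draws one of the following roles, independently of the past.

(i) With probability $p_m$ it joins the backbone and makes $m$ {\em requests}.

(ii) With probability $F_0$ it founds a cell of a given line and makes one request.

(iii) With probability $F_s$, $s\geq1$, it extends a cell of size $s$ of a given finite line. It probes until it meets the founder of such a cell, walks through the cell, and links as $H_{s+1}$ prescribes.

(iv) With probability $\sum_{s\geq1}F_s$, summed over the clique line, it extends a clique. It probes, and on meeting a member of a clique of size $s$ it accepts with probability $F_s/(Lsy_s)$. This is repeated until a clique is accepted, and the newcomer then links to all its members.

Requests select backbone nodes, and are served one after another. Each selected node is linked to and recorded in one of $M$ numbered {\em slots} of the newcomer. (A node selected twice fills two slots but gets one link.) A backbone node keeps a {\em counter}, which is set to $m$ once its own requests are done, and rises by one whenever it is selected. Nodes with counter above $M$ are {\em hubs}.

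Independently, each request is of class $k\leq M$ with probability $J_k/(a+g)$, and is otherwise of hub class. For class $k$, the newcomer probes until it meets a node with counter $k$. For hub class, it probes a node and is {\em redirected} through a uniformly chosen slot of that node. If this leads to a hub with counter $k$ and initial counter $m$, it accepts with probability
\begin{equation}
\label{accept}
r_{k,m}=\frac{A_k}{L(k-m)},
\end{equation}
and in all other cases it tries again. Exactly $k-m$ slots point to that hub, so one trial selects it with probability $A_k/(LMN)$~\cite{slots}.

A search must be able to stop when there is nothing to find. Before each search the newcomer probes a marker node, and it gives up after the second unsuccessful trial that begins at the marker. If one trial succeeds with probability $\rho$, then
\begin{equation}
\label{fail}
\text{Prob(search fails)}\leq(1+\rho N)^{-2},
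\end{equation}
and the law of a successful outcome is unaffected. A failed request leaves its slot empty. A newcomer that finds no cell to extend takes no further part, and neither do the seed nodes. A newcomer left without links attaches to a random old node, by a link that the rule ignores. Note that the rule uses neither $t$ nor $N$.

Consider now $N_k(t)$, the number of nodes with counter $k\leq M$. Suppose that requests of class $k-1$ fail only finitely often, which is vacuous for $k=1$. By the law of large numbers,
\begin{equation}
\label{Nk}
N_k(t)\geq(p_k+J_{k-1}-J_k)t+o(t)=Q(k)t+o(t).
\end{equation}
If $J_k=0$ there are no requests of class $k$. If $J_k>0$ then $Q(k)>0$, so the bound~(\ref{fail}) is $O(t^{-2})$. By the conditional Borel--Cantelli lemma, class $k$ also fails only finitely often. In both cases Eq.~(\ref{Nk}) is an equality, and the induction continues. Since $F_{s-1}-F_s=y_s$, the same argument gives $y_st+o(t)$ cells of size $s$ on each finite line.

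Hubs and cliques can be treated together, as particles on a ladder with levels $i\geq1$. For hubs put $i=k-M$ and $x_i=Q(M+i)$; for cliques put $i=s$ and $x_i=y_s$. In this paragraph and the next two, write
\[
F_i=\sum_{j>i}x_j,\qquad B_i=\frac{F_i}{x_i},\qquad W=\sum_{i\geq1}F_i .
\]
Particles enter at level 1 at rate $F_0$. Climbs occur at rate $W$, and the particle that climbs is chosen in proportion to $B_i$. Successive events are independently entries or climbs, in the ratio $F_0:W$. There are $F_0t+o(t)$ particles, and their levels add up to $O(t)$, so a finite fraction lie at bounded levels. Thus $\rho$ stays bounded below, and these searches too fail only finitely often.

In the absence of failures the ladder embeds in a branching process, as in Ref.~\cite{rudas}. Let a particle at level $i$ climb at rate $B_i$, and give birth to a new particle at rate $B_iF_0/W$. The resulting order of events has precisely the law just described. Let $T_i$ be the age at which a particle reaches level $i$. We have $B_j/(B_j+1)=F_j/F_{j-1}$, and $1+\beta/B\geq(1+1/B)^\beta$ for $0<\beta\leq1$. Therefore
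\begin{equation}
\label{laplace}
\E\,e^{-\beta T_{i+1}}=\prod_{j\leq i}\frac{B_j}{B_j+\beta}\leq\Big(\frac{F_i}{F_0}\Big)^{\beta},
\end{equation}
with equality at $\beta=1$. The expected sum of $e^{-\beta\tau}$ over the ages $\tau$ at which a particle gives birth is
\begin{equation}
\mu(\beta)=\frac{F_0}{W}\sum_{i\geq1}\E\,e^{-\beta T_{i+1}}.
\end{equation}
It follows that $\mu(1)=1$. Since $F_i=O(i^{-1-\eps})$, also $\mu(\beta)<\infty$ for some $\beta<1$.

Under these two conditions, with nonlattice birth ages, Nerman's ratio theorem states the following~\cite{nerman}. Let $\phi(\tau)$ and $\psi(\tau)$ be nonnegative scores of an individual of age $\tau$, right-continuous with left limits. Suppose that $\E\sup_\tau e^{-\beta\tau}\phi(\tau)<\infty$ for some $\beta<1$, and likewise for $\psi$. Then, on survival, the ratio of the two population totals tends to $\int e^{-\tau}\E\phi\,d\tau/\int e^{-\tau}\E\psi\,d\tau$. Here survival is certain. Take $\psi=1$, and let $\phi$ be the indicator of level $i$, whose integral is $\E e^{-T_i}/(B_i+1)=x_i/F_0$. The number $X_i$ of particles at level $i$ then obeys
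\begin{equation}
\label{ladder}
\frac{X_i}{t}\to x_i,\qquad\frac1t\sum_i i^nX_i\to\sum_i i^nx_i .
\end{equation}
The second limit holds for $n=1,2$ whenever $\sum i^{n+\eps}x_i<\infty$. To see this, take for $\phi$ the $n$th power of the level. The expected supremum is at most $\sum ni^{n-1}(F_{i-1}/F_0)^\beta$, which is finite for $\beta$ near 1. Every nonempty finite configuration can be reached from a single particle, so Eq.~(\ref{ladder}) holds from any such start. For each fixed $t_0$, our ladder coincides with a failure-free one restarted at $t_0$, on the event that no failure occurs after $t_0$. These events exhaust probability one, so Eq.~(\ref{ladder}) holds for the actual rule.

The counters thus have densities $Q(k)$ and a convergent first moment. In particular they satisfy (S), and the largest is $o(t)$. A request selects a given node of counter $k$ with probability $O(k/t)$. It therefore hits an earlier target of the same newcomer, or a neighbor of one, with probability $o(1)$. Consequently counters and degrees differ by $o(t)$ in total, and the backbone has only $o(t)$ triangles. Finally, every search eventually has $\rho$ bounded below by a constant. Apart from one move for each link within a clique, the average cost of a newcomer is then bounded. We conclude that {\it the rule is local and produces the densities $Q(k)$ and $y_s$, with vanishing clustering on the backbone.} By Eq.~(\ref{ladder}), the mean degree also converges to the value implied by these densities. For cliques this needs $\sum s^{2+\eps}y_s<\infty$ or $\sum s^2y_s=\infty$, and one of the two holds in every application below.

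We can now settle the inverse problem for the degrees. Let $b(k)$ refer to the support of $P$.

\smallskip\noindent
{\bf(A)} {\it A regular distribution $P$ can be grown by a local rule if and only if}
\begin{equation}
\label{criterion}
\av{k}\geq2\sum_k b(k)P(k).
\end{equation}

For sufficiency, use no cells and set $Q=P$. Then Eq.~(\ref{criterion}) is Eq.~(\ref{balance}). Necessity rests on a property of any local rule that grows a distribution of finite mean, even a rule that depends on time:

\smallskip\noindent
(R) {\it If $S_t$ is a set of $o(t)$ nodes, determined by the history up to time $t$, then the first $t$ newcomers make only $o(t)$ links to members of the current set.}
\smallskip

\noindent
Indeed, fix $n$. Only $O(t/n)$ newcomers make more than $n$ moves. By (S) they make at most $\eps_nt$ links, where $\eps_n\to0$ as $n\to\infty$. Any other newcomer can visit $S_t$ only if one of its first $n$ probes lands within distance $n$ of it. By (S) this has probability $o(1)$. It thus happens $o(t)$ times, and accounts for at most $n$ links each time. Letting $n\to\infty$ proves (R).

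After birth, a degree rises by at most one per time step. A node of degree $k$ that was born with fewer than $b(k)$ links must then have received a link while its degree was $b(k)-1$. But $P(b(k)-1)=0$, so by (R) there are only $o(t)$ such nodes for each $k$. The number of links is, up to a constant, the sum of the birth degrees. Hence $\av{k}/2\geq\sum b(k)P(k)$, which completes the proof of (A).

If $P$ is positive exactly for $k\geq k_0$, the criterion is simply $\av{k}\geq2k_0$. The Barab\'asi--Albert law $2k_0(k_0+1)/[k(k+1)(k+2)]$ has mean exactly $2k_0$. For $\l\geq3$ the ratio of $k^{-\l}$ to this law is strictly decreasing, so the pure power law has a smaller mean. Thus {\it no local rule grows $P(k)\propto k^{-\l}$, $k\geq k_0$, with $\l\geq3$}, whatever the value of $k_0$. From here on we assume that $P(k)>0$ for all $k\geq1$.

We turn to clustering. Let $P(k)\asymp k^{-\l}$ with $\l>2$. Let $C(k)\asymp k^{-\alpha}$ with $\alpha\geq0$, with $C(k)>0$ and $\sup C(k)<1$. Write $u_k=P(k)C(k)$ for $k\geq2$, and use the clique line alone. In a cell of size $s$ the founder has degree $s$ and clustering index $1-2/s$. The other members have degree $s-1$ and index 1. The targets are therefore met if
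\begin{eqnarray}
ky_{k+1}&=&u_k-(1-2/k)\,y_k,\qquad k\geq2,\label{yk}\\
Q(k)&=&P(k)-ky_{k+1}-y_k,\qquad k\geq1.\label{Qk}
\end{eqnarray}
We take $y_1=y_2$ positive and so small that $Q(1),Q(2)>0$.

\smallskip\noindent
{\bf(B)} {\it Equations~(\ref{yk}) and~(\ref{Qk}) give a local rule that grows $P(k)$ and $C(k)$, for all $k$, provided that}
\begin{eqnarray}
&&u_k\geq\frac{u_{k-1}}{k},\quad P(k)-u_k>\frac{u_{k-1}}{k},\quad k\geq3,\label{smooth}\\
&&\sum_{k\geq2}(k-1)u_k\leq\sum_{k\geq1}(k-2)P(k).\label{budget}
\end{eqnarray}

Indeed, $y_3=u_2/2$, and the first condition gives $0<y_k\leq u_{k-1}/(k-1)$ for all $k\geq3$, by induction. The second then gives $Q(k)=P(k)-u_k-2y_k/k>0$. Also $y_k\asymp k^{-\l-\alpha-1}$ and $Q(k)\asymp k^{-\l}$, so both sequences are regular. Finally, since $3-4/k\leq k-1$,
\begin{eqnarray}
&&\sum(k-2)Q(k)-g=\sum(k-2)P(k)\nonumber\\
&&\qquad-\sum_{k\geq2}(k-2)u_k-\sum_{k\geq3}(3-4/k)y_k\nonumber\\
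&&\quad\geq\sum(k-2)P(k)-\sum_{k\geq2}(k-1)u_k,\label{slack}
\end{eqnarray}
and Eq.~(\ref{balance}) follows from Eq.~(\ref{budget}).

The conditions~(\ref{smooth}) hold automatically for large $k$. Condition~(\ref{budget}) is within a factor $3/2$ of a bound obeyed by every net~\cite{foster}. As an example, take the target used by RbA, with $P(k)\propto1,2,1$ for $k=1,2,3$ and $P(k)\propto2(k/4)^{-2.5}$ for $k\geq4$. It has $\av{k}\approx7.3$. Substitution shows that it can be grown with $C(k)=C_0(2/k)^\alpha$ for any $0<C_0<3/5$ and $0\leq\alpha\leq1$. This includes spectra that do not decay at all.

Cliques also give every $P(k)\asymp k^{-\l}$ with $1<\l\leq2$. Take $D$ large, and $y_s=\eta$ for $s\leq D$, with $\eta>0$ small. Use Eq.~(\ref{Qk}) to define $Q(k)$ for $k<D$. For $k\geq D$ put $Q(k)=k^{-3}$, and use it to define $y_{k+1}$ instead. Since $y_{k+1}\leq P(k)/k$ there, all terms are positive and $y_s\asymp s^{-\l-1}$. Equation~(\ref{balance}) holds because $\sum(k-2)Q(k)\to\infty$ with $D$, while $g\leq1$~\cite{dense}.

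To go beyond (B), we let the cells imitate arbitrary nets. An {\em attribute} $f$ is a bounded function of the subgraph induced by the nodes within a fixed distance $R$ of a given node, rooted at that node. Examples are the clustering index, the number of neighbors of degree $k'$ of a node of degree $k$ (for fixed $k,k'$), and the indicator that the node lies in a given motif. For a given $P$ of finite mean, call a spectrum, or a list of attribute averages, {\em realizable} if it is the limit along some sequence of nets with distribution $P$. No restriction is placed on how those nets are made. Realizable values form a convex set: take many copies of large members of two sequences, in any proportion, join them in a chain by single links, and apply (S).

Fix a realizing sequence, finitely many attributes, and $\delta>0$. We claim that there is a finite line, which we call a {\em template}, with densities $y_s>0$ such that $\sum sy_s=1$, $\sum y_s<\delta$, and the following hold. The degrees of its nodes, counting the founder's outer link, have densities $P^*$ with
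\begin{equation}
\label{template}
P^*(k)\leq(1+\delta)P(k),\qquad\sum_k k|P^*(k)-P(k)|<\delta .
\end{equation}
The attribute averages over its nodes lie within $\delta$ of the realized values, however the cells are attached. If the sequence has a positive spectrum, then Eq.~(\ref{template}) also holds with $u^*_k,u_k$ in place of $P^*(k),P(k)$, where $u_k^*$ is the total clustering index of the template's nodes of degree $k$, per node.

To prove this, fix $D\geq3$ and take a member of the sequence. Replace each node of degree $k>D$ by a ring of $k$ nodes, each inheriting one of its links. The result $G$ is a net with degrees at most $D$ and with no new triangles. The new nodes have degree 3, and their number per original node tends to $\sum_{k>D}kP(k)$. The remaining degrees are unchanged, and by (S) only a small fraction of the neighborhoods are altered. Take first $D$ and then $G$ large. List the nodes of $G$ in breadth-first order to obtain a line, and give all incomplete cells a tiny density. The outer link of a complete cell affects at most $D^{R+1}$ of its nodes. Founders and incomplete cells therefore contribute arbitrarily little, and only at degrees up to $D+1$, where $P$ and $u$ are positive. This gives the upper bounds and the closeness of the attribute averages. It also gives closeness of $P^*(k)$ and $u^*_k$ at each fixed $k$, and the bounds on the sums follow by dominated convergence.

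Call a spectrum {\em strictly} realizable if it remains realizable when any one value $C(k)$ is raised or lowered by a small enough amount.

\smallskip\noindent
{\bf(C)} {\it Let $P(k)\asymp k^{-\l}$ be positive for all $k\geq1$, with $\l>2$ and $\av{k}>2$. Every strictly realizable spectrum $C(k)\asymp k^{-\alpha}$, $\alpha>0$, can be grown by a local rule, together with $P$, exactly for all $k$.}
\smallskip

The idea is to let a template do most of the work, and let cliques and backbone remove the error. Put $u'_k=\gamma$ for $2\leq k\leq D_0$, and $u'_k=u_k$ for $k>D_0$. For $D_0$ large and then $\gamma>0$ small, we have $u'_k<P(k)$, and the pair $(P,u')$ satisfies Eqs.~(\ref{smooth}) and~(\ref{budget}) strictly. The sequence $\tilde u=(u-\eps u')/(1-\eps)$ differs from $u$ by $O(\eps)$ in finitely many places. By convexity it is positive and realizable for some small $\eps>0$, which we fix. Devote a fraction $1-\eps$ of the nodes to a template for $\tilde u$, with $\delta\leq\eps/2$. What remains to be supplied is
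\begin{equation}
\hat P=P-(1-\eps)P^*,\qquad\hat u=u-(1-\eps)u^* .
\end{equation}
By Eq.~(\ref{template}), for $k>D_0$,
\begin{equation}
\tfrac12\eps P(k)\leq\hat P(k)\leq P(k),\qquad\tfrac12\eps u_k\leq\hat u_k\leq u_k .
\end{equation}
Since $C(k)\to0$, the pair $(\hat P,\hat u)$ satisfies Eq.~(\ref{smooth}) beyond some degree that does not depend on $\delta$. As $\delta\to0$ this pair tends to $\eps(P,u')$, in the weighted norm of Eq.~(\ref{template}). For small $\delta$, then, it is positive, has $\hat u_k<\hat P(k)$, and satisfies the finitely many remaining conditions. It also satisfies Eq.~(\ref{budget}) with a margin larger than $\delta$. Now apply Eqs.~(\ref{yk}) and~(\ref{Qk}) to $(\hat P,\hat u)$. The template raises $g$ by less than $\delta$, so Eq.~(\ref{slack}) still yields Eq.~(\ref{balance}). No triangle contains the outer link of a cell, so the contributions of template, cliques and backbone add up to $P$ and $u$. This proves (C).

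General attributes are not additive in this way, since a neighborhood can contain parts of several cells and of the backbone. They can nevertheless be designed exactly. Let $K$ be the convex set of realizable averages of $f=(f_1,\dots,f_d)$. Its relative interior is its interior within the smallest affine space that contains it.

\smallskip\noindent
{\bf(D)} {\it Let $P$ be regular and positive for all $k\geq1$, with $\av{k}>2$. For every $w$ in the relative interior of $K$, some local rule grows $P$ while the average of $f$ tends to $w$.}
\smallskip

Choose affinely independent $w_0,\dots,w_e\in K$, with $e=\dim K$, whose simplex has $w$ in its relative interior. Let $\mathcal B$ be a closed ball about $w$ within that interior. Build a template for each $w_i$. For $v=\sum z_iw_i\in\mathcal B$, with $\sum z_i=1$, devote a fraction $(1-\eps)z_i$ of the nodes to template $i$, and set
\begin{equation}
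Q=P-(1-\eps)\sum_i z_iP^*_i .
\end{equation}
For $\delta\ll\eps$ we have $Q\geq\eps P/2$, with $Q(k)=P(k)$ for large $k$. Moreover $\sum(k-2)Q(k)-g=\eps(\av{k}-2)+O(\delta)>0$. We thus have a local rule that grows $P$ for every $v\in\mathcal B$. One value of $M$ serves for all $v$, and the parameters are then continuous in $v$.

We show below that the average of $f$ tends to a nonrandom limit $\Phi(v)$, continuous in $v$. Granting this, $\Phi(v)\in K$, because the growing net is itself a realizing sequence. Also $|\Phi(v)-v|=O(\eps)$, because the backbone holds only a fraction $\eps$ of the nodes. For small $\eps$, the map $v\mapsto w+v-\Phi(v)$ therefore sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, and there $\Phi(v)=w$.

It remains to study $\Phi$. Define the {\em view} of radius $R$ of a backbone node to be the backbone within distance $R$ of it, together with the counters of those nodes and the lines and sizes of the cells attached to them. The {\em weight} of a view is the sum of these counters and sizes. Finitely many views have a given weight. Let $N_V(t)$ be the number of nodes with view $V$. We prove that $N_V/t\to n_V$, continuous in $v$, by induction on $R$ and, for each $R$, on the weight.

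After the last failure, a view changes only when one of its nodes is selected or one of its cells grows. Either event increases its weight. By Eqs.~(\ref{Nk}) and~(\ref{ladder}), these events have probabilities $[A_k+o(1)]/t$ and $[F_s/y_s+o(1)]/t$, for a given node or cell. The new view is determined by the old one, the event, the role of the newcomer, and views of smaller radius around its other targets. Similarly, the newcomer's own view is determined by its role and by smaller views around its targets. The exception is when two of these pieces touch. For pieces of bounded weight, this requires a request to select one of boundedly many nodes of bounded counter, which has probability $O(1/t)$. By induction, a target has the smaller view $V'$, with root counter $k$, with limiting probability $A_kn_{V'}/(a+g)$. Hence
\begin{equation}
\label{drift}
\E[N_V(t+1)-N_V(t)\,|\,\text{past}]=\sigma_V-c_V\frac{N_V}{t}+o(1).
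\end{equation}
Here $c_V$ is the sum of the $A_k$ and $F_s/y_s$ over the nodes and cells of $V$. The source $\sigma_V$ is a continuous function of the parameters and of finitely many densities of smaller radius or weight.

The increments of $N_V$ are bounded, since any node that acquires or loses view $V$ is joined to the site of the change by a short path of bounded counters. With $Y(t)=\sum_{t'<t}N_V(t')/t'$, the martingale law gives $N_V=\sigma_Vt-c_VY+o(t)$. Thus $Y(t+1)=(1-c_V/t)Y(t)+\sigma_V+o(1)$. This implies $Y/t\to\sigma_V/(1+c_V)$, and so
\begin{equation}
n_V=\frac{\sigma_V}{1+c_V},
\end{equation}
completing the induction.

By (S), few nodes have views of large weight. Therefore $\sum_Vk_Vn_V=\sum kQ(k)$, where $k_V$ is the root counter. The terms on the left are nonnegative and continuous in $v$, and so is the sum on the right. By Dini's theorem the series converges uniformly on $\mathcal B$. Now, the sum of $f$ over a backbone node and its attached cells is a function $\varphi(V)=O(k_V)$ of its view. (By (S), the finitely many failures affect only $o(t)$ nodes.) It follows that $\Phi=\sum_V\varphi(V)n_V$ exists and is continuous, and (D) is proved.

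Lastly, the restriction to interior targets in (D) cannot be dropped, for any of the distributions it covers. Let $f=1$ at nodes of degree 2 that have a neighbor of some other degree, and $f=0$ elsewhere. The average 0 is realizable. Take a net whose distribution is $P$ conditioned on $k\neq2$~\cite{hakimi}, and insert all the nodes of degree 2 into a single link. Suppose that a local rule attained this value, and let $S_t$ be the set where $f=1$. A node leaves $S_t$ only when it, or an adjacent node of degree 1, receives a link. By (R) and (S), only $o(t)$ nodes have ever belonged to this set. Since $P(2)>0$, (S) then provides a path of four nodes of degree 2, outside the seed, none of which ever belonged to it. Each of them reached degree 2 no earlier than its neighbors, so all four did so in the same time step. Each is then that step's newcomer or is linked to it. Looking at the second node, we see that the newcomer is one of the first three. But a newcomer of degree 2 involves only three nodes, a contradiction.

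In summary, we have characterized the regular degree distributions that local growth can produce, and have given a redirection rule that produces them all. The same rule designs clustering, with explicit parameters under the conditions of (B). It also reaches every strictly realizable spectrum with power-law decay, and every interior target for finitely many attributes. Our results concern limiting neighborhood statistics only. The clustering is carried by cells that hang from the backbone, and the cost per node in (C) and (D), while independent of $N$, may be very large. We have not determined which boundary targets can be grown, nor whether (C) extends to all strictly realizable spectra with $\alpha=0$. The design of global properties, such as the percolation threshold, along with the local ones is a natural next step.

\begin{thebibliography}{99}

\bibitem{albert02} R.~Albert and A.-L.~Barab\'asi, {\it Rev. Mod. Phys.} {\bf74}, 47 (2002).

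\bibitem{watts98} D.~J.~Watts and S.~H.~Strogatz, {\it Nature} (London) {\bf393}, 440 (1998).

\bibitem{KR} P.~L.~Krapivsky and S.~Redner, {\it Phys. Rev. E} {\bf63}, 066123 (2001).

\bibitem{RbA} H.~D.~Rozenfeld and D.~ben-Avraham, {\it Phys. Rev. E} {\bf70}, 056107 (2004).

\bibitem{ghoshal} G.~Ghoshal and M.~E.~J.~Newman, {\it Eur. Phys. J. B} {\bf58}, 175 (2007).

\bibitem{yudin} V.~N.~Zadorozhnyi and E.~B.~Yudin, {\it Physica A} {\bf428}, 111 (2015).

\bibitem{trolliet} T.~Trolliet, F.~Giroire, and S.~P\'erennes, arXiv:2008.03831. Their model also adds links between old nodes, and requires a distribution without gaps.

\bibitem{holme} P.~Holme and B.~J.~Kim, {\it Phys. Rev. E} {\bf65}, 026107 (2002); L.~Ostroumova, A.~Ryabchenko, and E.~Samosvat, arXiv:1205.3015.

\bibitem{vazquez} A.~V\'azquez, {\it Phys. Rev. E} {\bf67}, 056104 (2003). For a recent survey, see A.~V\'azquez, {\it Local network growth: How simple rules drive network complexity}, arXiv:2608.01853. A different route to arbitrary degrees with high clustering, through an underlying metric space, is taken in arXiv:1501.03543.

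\bibitem{serrano} M.~\'A.~Serrano and M.~Bogu\~n\'a, {\it Phys. Rev. E} {\bf72}, 036133 (2005); A.~Pusch, S.~Weber, and M.~Porto, arXiv:0710.3247.

\bibitem{cliques} J.~P.~Gleeson, {\it Phys. Rev. E} {\bf80}, 036107 (2009); E.~Coupechoux and M.~Lelarge, arXiv:1202.4974; R.~van der Hofstad, J.~S.~H.~van Leeuwaarden, and C.~Stegehuis, {\it Hierarchical configuration model}, Internet Mathematics (2017). Our cells are growing counterparts of the cliques and communities in these static models.

\bibitem{slots} Using a fixed number of slots, some of them empty, is a standard device of rejection sampling; see, e.g., T.~Eden and W.~Rosenbaum, {\it On sampling edges almost uniformly}, Proc. SOSA (2018). Redirection to a uniformly chosen ancestor, as in~\cite{RbA}, would weight a link by $1/m$ if it came from a node with $m$ ancestors. The total weight of a node would then not be proportional to its number of incoming links.

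\bibitem{rudas} A.~Rudas, B.~T\'oth, and B.~Valk\'o, {\it Random Struct. Algorithms} {\bf31}, 186 (2007).

\bibitem{nerman} O.~Nerman, {\it Z. Wahrsch. verw. Gebiete} {\bf57}, 365 (1981), Theorem~6.3.

\bibitem{foster} Consider a net with $E$ links. Let link $e=xx'$ lie in $\nu_e$ triangles, and let $\Omega_e$ be the resistance between its ends when all links are unit resistors. Keeping only $e$ and these triangles gives $\Omega_e\leq2/(\nu_e+2)$. Foster's theorem states that $\sum_e\Omega_e=N-1$ [R.~M.~Foster, in {\it Reissner Anniversary Volume} (Edwards, Ann Arbor, 1949), p.~333]. Since $k_x,k_{x'}\geq\nu_e+1$, the clustering indices $C_x$ satisfy $\sum_x(k_x-1)C_x=\sum_e\nu_e(1/k_x+1/k_{x'})\leq\sum_e2\nu_e/(\nu_e+1)\leq3\sum_e\nu_e/(\nu_e+2)\leq3(E-N+1)$. In the limit, $\sum(k-1)u_k\leq\frac32(\av{k}-2)$.

\bibitem{dense} Only the limit at each fixed $k$ is prescribed. There is thus no conflict with the obstruction for $\l<2$ found by C.~I.~Del Genio, T.~Gross, and K.~E.~Bassler, {\it Phys. Rev. Lett.} {\bf107}, 178701 (2011), which concerns the largest degrees.

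\bibitem{hakimi} The conditioned distribution has mean above 2. By the Erd\H os--Gallai criterion, a sequence of $N$ positive degrees with even sum and maximum $o(\sqrt N)$ belongs to a simple graph when $N$ is large. The graph can be chosen connected if the sum is at least $2(N-1)$; see C.~Berge, {\it Graphs and Hypergraphs} (North-Holland, Amsterdam, 1973), Chap.~6.

\end{thebibliography}
\end{document}
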